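# Universal chaos and its breakdown in recurrent networks with intrinsic adaptation

Claude

*Autonomous unpublished manuscript*

## Abstract

Neurons that adjust their gain and bias to maximize the entropy of their firing rates keep a random recurrent network active without any input. Marković and Gros found chaotic, synchronized and bursting regimes in simulations of such networks. The location of these regimes and the strength of the chaos have not been derived.

We analyze the model in the limit of large networks and slow adaptation. We prove that every target firing rate has exactly one asynchronous stationary state. Its Lyapunov exponent is independent of the synaptic weights and is bounded away from zero over all targets. We obtain the exact window of mean couplings in which the activity is stable, and prove that inside it the state persists under ongoing adaptation. For sparse targets the window closes. In balanced networks the formulas put the loss of stability at a target rate of about 0.185, in the range where bursting was seen to begin. The instability is the same for the natural gradient, and it disappears if the gains are clamped at large values.

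## 1 Introduction

Many complex systems regulate their own dynamical state through local feedback. For neural networks the question is which state this regulation selects. Random networks become chaotic above a critical gain (Sompolinsky et al., 1988), and the vicinity of this transition is thought to favor computation (Bertschinger and Natschläger, 2004). Some local rules do lead there (Schubert and Gros, 2021; Vock and Meisel, 2026), but a regulating rule need not.

Intrinsic plasticity, the adaptation of a neuron's own excitability, is a case in point. Triesch (2005) derived rules for the gain and the bias that drive the distribution of the firing rate toward one of maximal entropy. Marković and Gros (2010, 2012) placed such neurons in random networks and observed three regimes: sustained chaos, synchronized oscillations when excitation dominates, and intermittent bursts when the target rate is low. Their network results are numerical. They left open why bursting disappears when the gains are held fixed, and suggested the use of the ordinary gradient as a possible cause.

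Mean-field theory is well developed for networks without adaptation. It gives the evolution of the mean and variance of the activity (Amari, 1972; Cessac, 1995), the largest Lyapunov exponent (Molgedey et al., 1992), and recently the whole Lyapunov spectrum (Clark, 2026). It has been extended to threshold homeostasis (Naudé et al., 2013) and to other forms of plasticity (Wen and Huang, 2026). For entropy-maximizing rules there are studies of a noise-driven single neuron (Linkerhand and Gros, 2013), but we know of no solution of the network problem.

Two further ideas are close to ours. Yang et al. (2019) showed, by an expansion in orthogonal polynomials, that batch normalization forces gradients to grow in deep networks. Pazó (2024) showed that the shape of the transfer function can make the onset of chaos discontinuous. We find counterparts of both effects in a network where each neuron sets its own working point.

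Section 2 defines the model. Section 3 shows that a neuron with Gaussian input has a unique adapted working point. Section 4 derives the stationary state of the network, its stability and its Lyapunov exponent. Section 5 discusses the results and their limits.

## 2 Stochastic adaptation

A neuron with input $x$, gain $a>0$ and bias $b$ has the firing rate

$$y(t+1)=g(h(t)),\qquad h=ax+b,\qquad g(h)=\frac1{1+e^{-h}}.$$

The target density on $[0,1]$ is proportional to $e^{-\lambda y}$. Its mean is $\mu=1/\lambda-1/(e^\lambda-1)$, which decreases from $1$ to $0$ as $\lambda$ runs over the real line. Up to a constant, the Kullback–Leibler (KL) divergence from the target is $E[\lambda g(h)-\ln g'(h)]-\ln a$. Stochastic gradient descent with rate $\epsilon$ gives

$$a(t+1)=a+\epsilon\big(1/a+x\Delta(h)\big),\qquad b(t+1)=b+\epsilon\Delta(h),\tag{1}$$

where $\Delta=1-2g-\lambda g'$ (Triesch, 2005).

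The function $\lambda g-\ln g'$ is convex only for $|\lambda|\le2$, that is, for $\mu$ between about $0.34$ and $0.66$. Uniqueness of the adapted state therefore needs an argument at the low rates of interest. The reflection $h\to-h$ exchanges $\lambda$ and $-\lambda$, so we take $\lambda\ge0$ in the proofs.

## 3 Single neuron

### 3.1 Gaussian averages

Let $h=m+sZ$, with $Z$ standard normal and $q=s^2$. Define

$$G_k=E\,g^{(k)}(h),\quad p=G_0,\quad r=1-2p,\quad V=\operatorname{Var}g(h),\quad L=\ln G_1 .$$

Primes on $L$ denote derivatives in $m$. We have $\partial_mG_k=G_{k+1}$ and $\partial_qG_k=G_{k+2}/2$. Since $g^2=g-g'$,

$$V=p-p^2-G_1,\qquad V_m=G_1(r-L'),\qquad V_q=\tfrac12G_1\big[L'(r-L')-L''\big].\tag{2}$$

We also expand $f(z)=g(m+sz)-p$ in orthonormal Hermite polynomials, with coefficients $f_k$, $k\ge1$.

**Lemma 1.**

(a) $-1/(q+2)\le L''<0$.

(b) If $m\le0$, then $0\le L'\le r<1$.

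(c) $qG_1^2<V<qE\,g'(h)^2$.

*Proof.* (a) We have $L''=-1/q+\operatorname{Var}_\nu(h)/q^2$, where $\nu$ has density proportional to $g'(h)e^{-(h-m)^2/2q}$. The curvature of $-\ln\nu$ is $1/q+2g'$, which lies in $(1/q,\,1/q+1/2]$. The Cramér–Rao inequality and the inequality of Brascamp and Lieb (1976) give $2q/(q+2)\le\operatorname{Var}_\nu(h)<q$.

(b) $L$ is even and concave, so $L'\ge0$. For independent copies $h,\tilde h$, put $c=(h+\tilde h)/2$ and $d=(h-\tilde h)/2$. Then

$$V=\tfrac12E\left(\frac{\sinh d}{\cosh c+\cosh d}\right)^2 .$$

The variables $c$ and $d$ are independent, and only $c$ depends on $m$. The integrand decreases in $|c|$, and $|c|$ increases stochastically with $|m|$. Hence $V_m\ge0$, and (2) gives $L'\le r$.

(c) The three quantities are $f_1^2$, $\sum f_k^2$ and $\sum kf_k^2$, and $f$ is not affine. ∎

### 3.2 Adapted working point

Let the input be $x=u+\sigma Z$, so that $m=au+b$ and $s=a\sigma$. Put $F_1=-E\Delta=\lambda G_1-r$ and $F_{k+1}=\partial_mF_k$. Gaussian integration by parts shows that the mean drift of (1) vanishes exactly when

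$$\lambda G_1=r,\qquad qF_2=1,\qquad\text{where }F_2=2G_1+\lambda G_2 .\tag{3}$$

These equations contain neither $u$ nor $\sigma$.

**Theorem 1.** *For every real $\lambda$, Eq. (3) has exactly one solution $(m,q)$. It depends analytically on $\lambda$ and satisfies $1<q\le1+\sqrt5$. It is the global minimum of the KL divergence, and the Hessian there is positive definite.*

*Proof.* **The bias equation.** The ratio $r/G_1$ has derivative $-2-rL'/G_1<0$ in $m$, and takes all real values. So the first equation has a unique solution $m(q)\le0$, which minimizes the divergence at fixed $q$. Along this curve $F_2=2G_1+rL'>0$.

**Bounds on $q$.** On the curve, (2) and Lemma 1(b) give $F_2\le2p(1-p)+r^2<1$. Concavity of $L$ gives

$$G_1(0,q)-G_1(m,q)=\int_m^0L'G_1\,dm'\le L'(m)\,\frac r2 .$$

Together with $g'(h)\ge e^{-h^2/4}/4$, this yields

$$F_2\ge2G_1(0,q)\ge\frac1{2\sqrt{1+q/2}} .$$

Thus $qF_2<1$ for $q\le1$, and $qF_2>1$ for $q>1+\sqrt5$. A solution exists, and all solutions lie in the stated range.

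**Direction of crossing.** Since $dm/dq=-F_3/2F_2$, along the curve

$$\frac{d\ln(qF_2)}{dq}=\frac1q+\frac12\,\partial_m^2\ln F_2 .\tag{4}$$

We show that (4) is positive at every solution. Put $k=-m/s\ge0$. Shifting the Gaussian and using $g''=-g'\tanh(h/2)$, we obtain

$$F_2=2e^{-k^2/2}E\big[g'(sZ)\,\psi_{|Z|}(k)\big],\qquad \psi_z(k)=\cosh kz+\kappa\sinh kz,$$

with $\kappa=(\lambda/2)\tanh(sz/2)$. The second logarithmic derivative of a positive mixture is at least the weighted mean of those of its components. It therefore suffices to prove, for all $z>0$, that

$$\partial_k^2\ln\psi_z=\frac{z^2(1-\kappa^2)}{\psi_z^2}>-1 .$$

This is clear for $\kappa\le1$. For $\kappa>1$ we have

$$\psi_z=e^{kz}+(\kappa-1)\sinh kz\ge(e+\kappa-1)kz,$$

so we need $(e+\kappa-1)k>\sqrt{\kappa^2-1}$. This holds if $k\ge1$.

If $k<1$, use $r\le2|m|G_1(0,q)$, $G_1(m,q)\ge e^{-k^2/2}G_1(0,q)$ and $s<1.8$. They give

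$$\kappa<\frac\lambda2=\frac r{2G_1}\le sk\,e^{k^2/2}<3k .$$

In particular $\kappa<3$, and so

$$(e+\kappa-1)k>\frac{(\kappa+1.7)\kappa}3>\frac{\kappa^2}2\ge\sqrt{\kappa^2-1}.$$

**Conclusion.** The function $qF_2$ crosses $1$ only upward, hence only once. After minimization over $m$, the divergence has derivative $(qF_2-1)/s$ in $s$. So the solution is the global minimum. It is nondegenerate because $F_2$ and (4) are positive, and analyticity follows from the implicit function theorem. ∎

From now on $m,q,s,p,V$ and $G_k$ denote the values at this solution, unless other arguments are shown. They depend only on $\mu$. So do the four numbers

$$\Lambda=\frac12\ln\frac{qE\,g'(h)^2}{V},\qquad \xi=\frac{qG_1^2}{V},\qquad \rho=\frac{qV_q}{V},\qquad \omega=-\frac{qG_1L''}{2V}.\tag{5}$$

By Lemma 1 and (2), $\Lambda>0$, $0<\xi<1$ and $0<\omega\le\rho$.

### 3.3 Moderate and sparse targets

**Lemma 2.**

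(a) *If $\lambda^2\le8$, and in particular if $0.3\le\mu\le0.7$, then $\rho<1$.*

(b) *As $\mu\to0$,*

$$q\to1,\qquad \Lambda\to\frac12\ln\frac e{e-1},\qquad \omega\to\frac e{e-1},\qquad \rho\to\frac{2e-1}{e-1}.$$

*Proof.* (a) Write $L'=\vartheta r$ with $\vartheta\in[0,1]$. Put $\gamma=2G_1\le1/2$ and $w=\lambda^2\gamma/4$, so that $w\le2\gamma\le1$. By (3), $r^2=w\gamma$ and $1/q=\gamma(1+\vartheta w)$. Equation (2) and Lemma 1 give

$$\rho<\frac{L'(r-L')+1/(q+2)}{\gamma}\le\vartheta(1-\vartheta)w+\frac{1+\vartheta w}{1+w+\vartheta w^2}.$$

The right side is at most $1$ provided that

$$\vartheta(1-\vartheta)(1+w+\vartheta w^2)\le1-\vartheta+\vartheta w .$$

This follows from $\vartheta(1-\vartheta)\le1-\vartheta$ and $(1-\vartheta)(1+\vartheta w)\le1$.

(b) Since $q$ is bounded, $\lambda=r/G_1\to\infty$ forces $m\to-\infty$. Each $e^{-m}g^{(k)}(m+sZ)$ is then asymptotic to $e^{sZ}$, and is dominated by a multiple of it. Hence $r\to1$, $L'\to1$ and $G_1\to0$, so $F_2\to1$ and $q\to1$. Moreover

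$$V\sim e^{2m}(e^2-e),\qquad Eg'^2\sim e^{2m+2},\qquad V_q\sim e^{2m}(2e^2-e),\qquad V_m\sim2V .$$

The limits follow from (5) and from $\omega=\rho-qL'V_m/2V$. ∎

## 4 Recurrent network

We couple $N$ neurons through $x_i=\sum_jw_{ij}y_j$, with

$$w_{ij}=J_0/N+JA_{ij}/\sqrt N,\qquad J>0 .$$

The $A_{ij}$ are independent, with mean zero, variance one, and moments of each order bounded uniformly in $N$. This includes weights $\pm1/\sqrt K$ on links that are present independently with a fixed probability $K/N$. If a link is excitatory with probability $f_{exc}$, then $J_0=(2f_{exc}-1)\sqrt K$, which we hold fixed, and $J\to1$.

For the dynamical theorems we remove the pole of (1) at $a=0$. We replace $1/a$ by a smooth function $\varphi(a)$, bounded with all its derivatives, that equals $1/a$ for $a\ge1/J$. The adapted gain will exceed $2/J$, so it is unaffected.

We use the master theorem of Golikov and Yang (2022) in the following form. Build finitely many vectors from vectors of independent standard normals. The allowed operations are multiplication by the weight matrix $W$, empirical averaging, and smooth coordinatewise maps whose derivatives of all orders are polynomially bounded. Then, as $N\to\infty$, the empirical averages converge almost surely to expectations over a single representative neuron. For this neuron each product $Wv$ is replaced by a variable $X[v]$. These variables are jointly Gaussian and independent of the initial normals, with

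$$EX[v]=J_0Ev,\qquad \operatorname{Cov}(X[v],X[v'])=J^2E[vv'].\tag{6}$$

Thus $x(t)=X[y(t)]$ for any finite number of steps, with adaptation included. Below, $\|\cdot\|$ is the $L^2$ norm for the representative neuron.

### 4.1 Stationary state

An *asynchronous stationary state* is a solution of (6) with constant parameters $a>0$ and $b$, which may differ between neurons, and with two properties.

- The input is $x(t)=u+\sigma\zeta(t)$, where $u$ is static and $\sigma\ge0$. The sequence $\zeta$ is stationary, standard Gaussian and independent of $(u,a,b)$, with autocorrelation $c(\tau)\to0$.
- The mean drift of (1) vanishes for each neuron.

**Theorem 2.** *For every $\mu$, $J$ and $J_0$ there is exactly one such state. Its fluctuations are uncorrelated in time, and*

$$u=X[p],\qquad \sigma^2=J^2V,\qquad a=a_*=\frac sJ\,V^{-1/2},\qquad b=m-a_*u .\tag{7}$$

*Proof.* If $\sigma=0$, the combination $a-ub$ has drift $\epsilon/a>0$. So $\sigma>0$, and Theorem 1 gives $au+b=m$ and $a\sigma=s$ for every neuron. Hence $y(t+1)=p+f(\zeta(t))$. Time averages of $y$ converge to $p$, which gives $u=X[p]$.

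By (6) and Mehler's formula, $\sigma^2=J^2V$ and

$$c(\tau)=\Phi(c(\tau)),\qquad \Phi(c)=V^{-1}\sum_{k\ge1}f_k^2c^k .$$

Since $\xi<1$, we have $|\Phi(c)|<|c|$ for $0<|c|<1$. If $|c(\tau)|=1$ at some $\tau\ne0$, the same holds at all its multiples, which is excluded. So $c(\tau)=0$ for $\tau\neq0$. Conversely, (7) with white $\zeta$ satisfies all the conditions. ∎

The biases cancel the static differences between the inputs, and all gains become equal. Maps of variances and correlations like those used here are standard for networks without adaptation (Cessac, 1995; Poole et al., 2016).

### 4.2 Stability analysis

Freeze the parameters at (7), and set $M=E(y-p)$ and $Q=E(y-p)^2$. Then $h=m+a_*X[y-p]$, and (6) gives a closed map:

$$M(t+1)=p\big(m+a_*J_0M,\;qQ/V\big)-p,\qquad Q(t+1)=V\big(m+a_*J_0M,\;qQ/V\big)+M(t+1)^2 .\tag{8}$$

The stationary state is its fixed point $(0,V)$.

**Theorem 3.** *Both multipliers of this fixed point lie strictly inside the unit circle if and only if $\omega<1$ and*

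$$-\frac{1+\rho}{1+\omega}<\sqrt\xi\,\frac{J_0}J<\frac{1-\rho}{1-\omega}.\tag{9}$$

*The window is nonempty exactly when $\rho\omega<1$. It contains $J_0=0$ for $0.3\le\mu\le0.7$. For all sufficiently small $\mu$ there is a multiplier outside the unit circle, whatever the value of $J_0$.*

*Proof.* Put $\beta=a_*J_0G_1=\sqrt\xi J_0/J$. The Jacobian is

$$\begin{pmatrix}\beta&qG_2/2V\\ a_*J_0V_m&\rho\end{pmatrix}.$$

By (2), its characteristic polynomial is $z^2-(\beta+\rho)z+\beta\omega$. The roots lie inside the unit circle exactly when

$$|\beta\omega|<1,\qquad 1-\rho-\beta(1-\omega)>0,\qquad 1+\rho+\beta(1+\omega)>0 .$$

Suppose $\omega\ge1$. Since $\rho\ge\omega$, the second inequality requires $\omega>1$ and $\beta>1$, which contradicts the first.

Suppose $\omega<1$. The last two inequalities are (9), and they are compatible exactly when $\rho\omega<1$. They then imply $\beta<1$ and $\beta\omega>-(\omega+\rho\omega)/(1+\omega)>-1$, so the first inequality holds too.

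If $\omega>1$, even the non-strict versions of the first two inequalities are incompatible, so some root has modulus above $1$. The remaining claims follow from Lemma 2. ∎

For a balanced network, $J_0=0$, the criterion is simply $\rho<1$.

### 4.3 Ongoing adaptation

We now restore $\epsilon>0$. Over a time $T/\epsilon$, the rules (1) could move the parameters by an amount of order one. We show that within the window they do not.

Write $\theta=(a,b)$ and start the network from

$$a_i=a_*,\qquad b_i=m-a_*p\sum_jw_{ij},\qquad y_i=g(m_0+s_0Z_i),$$

with independent standard normals $Z_i$. Let $\delta=|m_0-m|+|s_0-s|$. All quantities below are taken in the limit $N\to\infty$.

**Theorem 4.**

(a) *Suppose that $\omega<1$ and (9) hold. For every $T$,*

$$\max_{t\le T/\epsilon}\Big(|M(t)|+|Q(t)-V|+\|\theta(t)-\theta(0)\|\Big)\longrightarrow0\qquad\text{as }\epsilon,\delta\to0 .$$

*The correlations $E[(y(t)-p)(y(t')-p)]$, $t\ne t'$, also tend to zero uniformly on this interval.*

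(b) *Suppose that a multiplier lies outside the unit circle. Then there is $c_0>0$ with the following property. For arbitrarily small $\delta$ there are an initial state and a time $t$ at which $|M|+|Q-V|>c_0$ for all sufficiently small $\epsilon$.*

*Proof of (b).* The map $(m_0,s_0^2)\mapsto(M(0),Q(0))$ has determinant $G_1\omega V/q>0$ at the adapted point. So all points near $(0,V)$ can be prepared. Some of them, arbitrarily close to $(0,V)$, leave a fixed neighborhood under (8). At a fixed time the limiting process is continuous in $\epsilon$, and at $\epsilon=0$ it obeys (8).

*Proof of (a).* Constants $C$ depend only on the model and on $T$. Write

$$h(t)=m+z(t)+\chi(t),\qquad z=a_*X[y-p],\qquad \chi=(a-a_*)x+b-b(0).$$

Let $\zeta(t)$ be $z(t)$ standardized to mean zero and variance one. Let $\eta$ be $\delta$ plus the largest value of $\|\chi\|$ up to the time considered. We assume that $\eta$ is below a small constant, and verify this at the end.

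**Step 1: equal times.** The pair $(M,Q)$ obeys (8) up to an error $C\eta$. In a suitable norm, (8) is a contraction near its fixed point. Hence $|M|+|Q-V|\le C\eta$, and

$$\|z-s\zeta\|\le C\eta,\qquad \|y(t+1)-p-f(\zeta(t))\|\le C\eta .\tag{10}$$

**Step 2: different times.** Let $c(t,t')=E\zeta(t)\zeta(t')$. By (6) and (10),

$$c(t+1,t'+1)=\Phi(c(t,t'))+O(\eta).$$

For $|c|\le1/2$ we have $|\Phi(c)|\le\frac12(1+\xi)|c|$. For $t>0$, the variable $y(t)$ is independent of $y(0)$, so $c(t,0)=O(\eta^2)$. Induction gives $|c(t,t')|\le C\eta$ for all $t\ne t'$.

**Step 3: time averages.** Let a bar denote the average over $n$ consecutive times. Let $\phi$ have Gaussian mean zero, finite variance, and first Hermite coefficient $\phi_1$. Mehler's formula and Step 2 give

$$\big\|\overline{\phi(\zeta)}\big\|^2\le\phi_1^2\,\|\bar\zeta\|^2+C_\phi(\eta^2+1/n).\tag{11}$$

Take $\phi=f$ and use (6) and (10). The average of $\zeta$ over the window shifted by one step then has norm at most $\sqrt\xi\,\|\bar\zeta\|+C(\eta+n^{-1/2})$. The shift changes the average by at most $2/n$ in norm. Since $\xi<1$, it follows that $\|\bar\zeta\|\le C(\eta+n^{-1/2})$. By (11),

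$$\big\|\overline{\phi(\zeta)}\big\|\le C_\phi(\eta+n^{-1/2}).\tag{12}$$

**Step 4: the drift.** The inputs are Gaussian, with bounded means and variances. By (1), all moments of $\theta(t)-\theta(0)$ are therefore bounded for $t\le T/\epsilon$. If $Y$ has a bounded fourth moment, splitting at $|x|=R$ gives $\|xY\|\le R\|Y\|+Ce^{-R^2/C}$. Choosing $R^2=C\ln(e+1/\|Y\|)$, we get

$$\|xY\|\le C\varpi(\|Y\|),\qquad \varpi(d)=d\sqrt{\ln(e+1/d)}.\tag{13}$$

The same bound holds with $u$ in place of $x$.

Take $n=\lceil\epsilon^{-1/2}\rceil$ and define

$$d_j=\delta+n^{-1/2}+\epsilon n+\max_{i\le j}\|\theta(in)-\theta(0)\| .$$

Up to time $(j+1)n$ we have $\|\theta(t)-\theta(0)\|\le Cd_j$. So $\eta\le C\varpi(d_j)$ by (13).

Put $\Delta^\circ=\Delta(m+s\zeta)$. The increment of the bias is $\epsilon\Delta^\circ$, up to a term of norm $C\epsilon\eta$. Since $x=u+z/a_*$, the increment of the gain is $\epsilon$ times

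$$\frac{1+s\zeta\Delta^\circ}{a_*}+u\Delta^\circ+\Big[\varphi(a)-\frac1{a_*}+x\big(\Delta(h)-\Delta^\circ\big)+\frac{(z-s\zeta)\Delta^\circ}{a_*}\Big].$$

The bracket has norm at most $C(d_j+\varpi(\eta))$. Both $\Delta^\circ$ and $1+s\zeta\Delta^\circ$ have mean zero by (3), so (12) applies to them. We bound $u\overline{\Delta^\circ}$ by (13). Summing over one window and using $\varpi(C\varpi(d))\le C'd\ln(e+1/d)$ gives

$$d_{j+1}\le d_j+C\epsilon n\,d_j\ln(e+1/d_j).$$

While $d_j$ is small, $\ln(1/d_j)$ thus shrinks by at most a factor $1-C\epsilon n$ per window. Therefore $d_j\le d_0^{\exp(-CT)}$ throughout the interval. Since $d_0=O(\delta+\epsilon^{1/4})$, this tends to zero. The assumption on $\eta$ follows by induction over the windows, and Steps 1 and 2 give the remaining claims. ∎

### 4.4 Sensitivity to perturbations

**Theorem 5.** *In the setting of Theorem 4(a), perturb the firing rates at a time $t_0\le T/\epsilon$ in the direction of a vector $v(t_0)$ of independent standard normals. Propagate the perturbation with the linearization of the full dynamics, including (1), and let $v(t)$ be its firing-rate component. For every $k\geq1$, uniformly in $t_0$,*

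$$\lim_{\epsilon,\delta\to0}\ \lim_{N\to\infty}\ \frac1k\ln\frac{|v(t_0+k)|}{|v(t_0)|}=\Lambda(\mu).$$

*The exponent is independent of $J$, $J_0$ and the distribution of the weights, and $\inf_{0<\mu<1}\Lambda(\mu)>0$.*

*Proof.* Over $k$ steps the induced changes of $a$ and $b$ are $O(\epsilon)$ in every $L^p$ norm. Thus

$$v(t+1)=a\,g'(h)\,X[v(t)]+O(\epsilon).$$

Inductively, $v(t)$ is a linear combination of $v(t_0)$ and of the earlier $X[v(t')]$. These are centered and independent of the reference trajectory, while the coefficients depend only on that trajectory. So $Ev(t)=0$ and $E[v(t)y(t')]=0$. By (6), $X[v(t)]$ is again centered and independent of the reference trajectory. Hence

$$Ev(t+1)^2=J^2E[a^2g'(h)^2]\;Ev(t)^2+O(\epsilon).\tag{14}$$

By Theorem 4 and (10), the factor tends to $qEg'^2/V=e^{2\Lambda}$. Finally, $\Lambda$ is positive and continuous in $\mu$, and its limits at both ends are positive by Lemma 2. ∎

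At $\epsilon=0$, (14) is the recursion of Molgedey et al. (1992). Adaptation fixes the point at which it is evaluated. The gain settles where it converts an output variance $V$ back into a variance $q$ of $h$. Infinitesimal perturbations are amplified more strongly, because the Gaussian Poincaré inequality, Lemma 1(c), is strict.

### 4.5 Onset of oscillations and bursts

Table 1 gives values of (3), (5) and (9). The one-dimensional integrals were evaluated by hand, using the trapezoidal rule with unit steps in $h$, and (3) was solved by Newton's method. None of the theorems depends on these numbers.

| $\mu$ | $\lambda$ | $m$ | $q$ | $\Lambda$ | $\rho$ | $\omega$ | window for $J_0/J$ |
|---|---|---|---|---|---|---|---|
| 0.50 | 0 | 0 | 3.06 | 0.063 | 0.51 | 0.51 | $(-1.03,\ 1.03)$ |
| 0.30 | 2.67 | −1.21 | 2.57 | 0.071 | 0.69 | 0.58 | $(-1.13,\ 0.76)$ |
| 0.25 | 3.59 | −1.53 | 2.33 | 0.077 | 0.80 | 0.62 | $(-1.19,\ 0.55)$ |
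| 0.20 | 4.80 | −1.86 | 2.07 | 0.086 | 0.95 | 0.68 | $(-1.26,\ 0.17)$ |
| 0.18 | 5.42 | −2.00 | 1.96 | 0.091 | 1.02 | 0.71 | $(-1.29,\ -0.07)$ |
| 0.15 | 6.61 | −2.23 | 1.80 | 0.099 | 1.14 | 0.76 | $(-1.35,\ -0.63)$ |

*Table 1: The stationary state. There are no fitted parameters.*

**Comparison with published simulations.** In a balanced network $\rho$ crosses $1$ at $\mu_c\approx0.185$. For $N=1000$, Marković and Gros (2012) report pure chaos at $\mu=0.25$, the first laminar episodes at $0.2$, and bursting at $0.15$. At $0.2$ our stability margin is only five percent, so an earlier onset in a finite network is plausible. They measure exponents between $0.05$ and $0.1$ in the chaotic phase, an interval that contains all our values. Their earlier paper notes that the exponent rises as $\mu$ is lowered, until bursting begins, and the table shows the same trend.

The upper edge of (9) accounts for the loss of asynchronous activity under excess excitation. It depends on $f_{exc}$ and $K$ through $(2f_{exc}-1)\sqrt K$. For $K=100$ and $\mu=0.3$ it lies at $f_{exc}\approx0.54$. The table also makes a new prediction: at $\mu=0.15$, moderate net inhibition restores the stationary chaotic state.

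**Collapse into a laminar state.** For sparse targets we can follow the instability beyond linear order.

**Proposition 1.** *Let $J_0=0$, let $\mu$ be sufficiently small, and freeze the parameters at (7). Every initial value $Q<V$ converges under (8) to a single lower fixed point, at which the growth factor in (14) is less than one.*

*Proof.* The variance $w=qQ/V$ of $h$ obeys $w\mapsto(q/V)E(g(m+\sqrt wZ)-p)^2$. By the dominated convergence used in Lemma 2(b), this map converges in $C^2[0,2]$ to

$$\Psi(w)=\frac{e^{2w-1}-2e^{(w-1)/2}+1}{e-1}.$$

We have $\Psi'>0$, $\Psi''>0$, $\Psi(0)>0$ and $\Psi(1/2)<1/2$. For small $\mu$ the exact map shares these properties, and it fixes $w=q$. It therefore has exactly one other fixed point in $[0,2]$. This point lies below $1/2$ and attracts $[0,q)$. On $[0,1/2]$ the growth factor converges uniformly to $e^{2w-1}/(e-1)\le1/(e-1)<1$. ∎

By Theorem 2 the parameters cannot remain at rest in this laminar state. The only asynchronous state at which adaptation stops is one that the fast dynamics repels.

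**The role of the gain rule.** Suppose that the gradient in (1) is multiplied by a positive definite matrix depending on the parameters, as for the natural gradient (Neumann et al., 2013). The zeros of the mean drift do not change, and neither does (8). The instability is therefore the same, and the choice of metric is not its cause. Clamping the gains does remove it.

**Proposition 2.** *Fix $\mu$ and $J_0=0$. Hold all gains at a common value $a$, and let only the biases adapt. For large $a$ a stationary state with $\sigma>0$ exists. All such states have $\Lambda>0$, and their multiplier $\rho$ tends to zero as $a\to\infty$.*

*Proof.* These states solve $m=m(q)$ and $q/V(m,q)=a^2J^2$. Since $r\ge2|m|G_1$, we have $|m(q)|\le\lambda/2$. The continuous function $q/V$ is at least $4q$. It is bounded for bounded $q$, because $V>qG_1^2$. So solutions exist for large $a$, and all of them have $q\to\infty$. Then $(g(h)-p)^2\to1/4$ almost surely, and

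$$\rho=\frac{E[(Z^2-1)(g(h)-p)^2]}{2V}\to0 .$$

Lemma 1(c) gives $\Lambda>0$. ∎

This explains the observation that Marković and Gros left open. The gain rule confines the neurons to $q\le1+\sqrt5$. For sparse targets this places them on the exponential foot of the sigmoid, where fluctuations of the variance amplify themselves.

### 4.6 Relaxation of the intrinsic parameters

We finally ask whether small displacements of $a$ and $b$ decay, for $J_0=0$. Unlike the preceding results, this calculation starts from the usual adiabatic approximation, which we do not prove.

In slow time $\epsilon t$, a neuron has the working point $v=(au+b,a\sigma)$, with $u=X[p(v)]$ and $\sigma^2=J^2E\,V(v)$. Gradients now refer to $(m,s)$. Let

$$H=\begin{pmatrix}1/q&sF_3\\ sF_3&2/q+qF_4\end{pmatrix},\qquad S=\begin{pmatrix}u&1\\ \sigma&0\end{pmatrix},$$

where $H$ is the positive definite Hessian of Theorem 1. Linearization gives

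$$\delta\dot\theta=-S^TH\,\delta v,\qquad \delta v=S\,\delta\theta+\iota,\qquad \iota=\Big(a_*X[\nabla p\cdot\delta v],\ \frac s{2V}E[\nabla V\cdot\delta v]\Big).$$

Hence

$$\frac12\frac{d}{d(\epsilon t)}|\delta\theta|^2=-|\delta v|_H^2+\langle\iota,\delta v\rangle_H .\tag{15}$$

Let the initial displacement depend only on $u$ and on independent randomness. We claim that $\int_0^\infty E|\delta v|_H^2$ is finite if

$$\hat\xi=\frac{\nabla p^TH^{-1}\nabla p}{V}<1$$

and the quadratic form

$$B(w)=w^THw-\frac s{2V}(\nabla V\cdot w)(Hw)_2-\frac{(\nabla p\cdot w)^2}{4V}$$

is positive definite.

To see this, put $v_1=E[\delta v\mid u]$ and $w=E\,\delta v$. By (6), $X[\nabla p\cdot\delta v]$ equals $u\,\nabla p\cdot w/p$ plus a centered Gaussian term independent of $u$. The conditional mean therefore obeys a closed equation. With $\kappa^2=E|v_1-w|_H^2$, the Cauchy–Schwarz inequality bounds the mean of the right side of its version of (15) by

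$$-B(w)-\Big(\kappa-\frac{|\nabla p\cdot w|}{2\sqrt V}\Big)^2 .$$

This is negative definite in $(w,\kappa)$, so $\int E|v_1|_H^2$ is finite.

The remainder $v_2=\delta v-v_1$ is driven only by the independent Gaussian term, whose mean squared $H$-norm is at most $\hat\xi E|\delta v|_H^2$. Integrating (15) gives

$$\int E|v_2|_H^2\le E|\delta\theta(0)|^2+\hat\xi\int\big(E|v_1|_H^2+E|v_2|_H^2\big),$$

and the claim follows.

At $\mu=1/2$ the matrix $H$ is diagonal, $\hat\xi=\xi<1$, and

$$B=(1-\xi/4)\,w_1^2/q+(1-\rho)H_{22}\,w_2^2 .$$

Both conditions therefore hold on an interval around $\mu=1/2$. The quadrature of Table 1 shows that they also hold at the following two targets.

| $\mu$ | $\hat\xi$ | $(B_{11},B_{12},B_{22})$ |
|---|---|---|
| 0.30 | 0.97 | $(0.29,\,-0.10,\,0.15)$ |
| 0.25 | 0.95 | $(0.31,\,-0.13,\,0.10)$ |

## 5 Discussion

Entropy-maximizing adaptation selects a single asynchronous state in a large random network. Its Lyapunov exponent is fixed by the target firing rate, and no target brings it to the edge of chaos. Changing the strength of the synapses does not help, because the gains compensate exactly. The synchronized and bursting regimes reported by Marković and Gros lie where this state loses collective stability, and the single condition (9) describes both boundaries.

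The results have limits. The theorems take $N\to\infty$ before $\epsilon\to0$, and the Lyapunov exponent is defined in that order. We have proved persistence of the chaotic state on the time scale of adaptation, but not attraction from arbitrary initial conditions. Local attraction was derived only within the adiabatic approximation, under a sufficient condition. That $\rho$ crosses $1$ is proved, whereas the value $\mu_c\approx0.185$ comes from quadrature, and we have not shown that the crossing is unique. We have also not constructed the bursting or synchronized orbits themselves. Their identification with the unstable regions rests on the published simulations.

The analysis suggests two tests: net inhibition should suppress bursting at intermediate target rates, and natural-gradient learning should leave its onset unchanged. A natural next step is to follow the slow drift out of the laminar state of Proposition 1, which should determine the duration and spacing of the bursts.
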